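\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\app}{{\rm app}}
\allowdisplaybreaks

\begin{document}
\title[Implosion for fluid--particle models]{Finite-time implosion of the compressible Navier--Stokes--Vlasov--Fokker--Planck system from a fluid at rest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional compressible Navier--Stokes--Vlasov--Fokker--Planck and Euler--Vlasov--Fokker--Planck systems, whose strong solutions near equilibrium are known to be global. We prove that smooth solutions without vacuum can blow up in finite time. First, any smooth initial state can be made to implode by a localized change of the fluid data with arbitrarily small energy, uniformly in the viscosity. The particle distribution then stays bounded, but it loses $C^1$ regularity at an explicit logarithmic rate. Moreover, the particles alone can create the singularity: a fluid at rest with constant density implodes if the Maxwellian is perturbed by a suitable smooth, compactly supported spray, which may be arbitrarily small in any given unweighted Sobolev norm. The viscous results cover the adiabatic exponents $7/5$ and $5/3$, and the inviscid results hold for all $\gamma>1$.
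\end{abstract}

\maketitle

\section{Introduction}

A spray is a cloud of small particles carried by a gas. Kinetic--fluid models of sprays go back to the work of Williams on combustion \cite{Wil}. We are concerned with the system
\begin{equation}\label{m1}
\left\{
\begin{aligned}
&\partial_t\rho+\dive_x(\rho u)=0,\\
&\partial_t(\rho u)+\dive_x(\rho u\otimes u)+\nabla_xP(\rho)=\eps Lu+H,\\
&\partial_tF+v\cdot\nabla_xF+\dive_v\big((u-v)F-\nabla_vF\big)=0,
\end{aligned}
\right.
\end{equation}
posed for $(x,v)\in\R^3\times\R^3$. Here $\rho>0$ and $u$ are the density and velocity of the fluid, and $F\ge0$ is the distribution function of the particles. The drag force is
\[
H:=j-nu,\qquad n:=\int F\,dv,\qquad j:=\int vF\,dv .
\]
We take $P(\rho)=\rho^\gamma/\gamma$ with $\gamma>1$, and $L:=\mu\Delta+(\mu+\lambda)\nabla\dive$ with $\mu>0$ and $2\mu+\lambda>0$. For $0<\eps\le1$ we call \eqref{m1} the NS--VFP system, and for $\eps=0$ the Euler--VFP system.

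For the NS--VFP system, Mellet and Vasseur \cite{MV} obtained global weak solutions with large data. Classical solutions close to the Maxwellian equilibrium were constructed by Chae, Kang and Lee \cite{CKL} and by Li, Mu and Wang \cite{LMW}. In one dimension, a model with density-dependent coefficients is globally well posed for general data \cite{LS1}. For the incompressible system, partial regularity of suitable weak solutions is proved in \cite{DSWY}.

The particles also damp an inviscid fluid. Small smooth solutions of the Euler--VFP system are global, by Carrillo, Duan and Moussa \cite{CDM} in the incompressible case and Duan and Liu \cite{DL} in the compressible case. See \cite{LWW} for rarefaction waves and \cite{LNW} for density-dependent friction. Recently, Li and Shou \cite{LS} proved global well-posedness of both systems for data near equilibrium in critical Besov spaces, together with a global vanishing-viscosity limit.

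Much less is known about the breakdown of smooth solutions. Choi \cite{Choi} used virial arguments to show that the lifespan can be finite for Vlasov/Navier--Stokes models with a fluid of finite total mass. Such arguments do not describe the singularity. In the absence of particles, Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS1,MRRS2} constructed smooth self-similar implosions of the Euler equations and showed that some of them survive viscosity. Further exponents were reached by Buckmaster, Cao-Labora and G\'omez-Serrano \cite{BCG} and by Shao, Wei, Wang and Zhang \cite{SWWZ}. Non-radial data with a positive density at infinity were treated by Cao-Labora, G\'omez-Serrano, Shi and Staffilani \cite{CGSS}, and degenerate viscosities by Chen, Liu and Zhu \cite{CLZ}. In these results the fluid is already close to the imploding profile at the initial time.

The multidimensional theory of strong solutions of \eqref{m1} thus leaves two questions. Do viscosity, drag and Fokker--Planck diffusion together prevent singularities for large data? And is the coupling always stabilizing, or can it produce a singularity in a fluid that would otherwise remain smooth?

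In this paper, we answer both questions. We show that no smooth particle distribution, however large, prevents implosion, and we determine how the particles respond to it. We then show that a fluid with $\rho_0\equiv1$ and $u_0\equiv0$ can be driven to implosion by the particles alone. No external force and no vacuum are involved.

Section \ref{s2} contains the statements. In Section \ref{s3} we prove an implosion criterion and Theorem \ref{t1}. Section \ref{s4} treats the particle phase and proves Theorem \ref{t2}, and Section \ref{s5} proves Theorem \ref{t3}. Analytic tools and the local theory are placed in the appendices.

\section{Main results}\label{s2}

Set $\alpha:=(\gamma-1)/2$, $\sigma:=\rho^\alpha/\alpha$, $\nu:=1/\rho$, $W:=(\sigma,u)$ and $W_\infty:=(1/\alpha,0)$. The fluid equations become
\begin{equation}\label{m2}
\partial_tW+A(W)\cdot\nabla W=\big(0,\nu(\eps Lu+H)\big),
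\end{equation}
where $A(W)\cdot\nabla W':=(u\cdot\nabla\sigma'+\alpha\sigma\dive u',\ u\cdot\nabla u'+\alpha\sigma\nabla\sigma')$. The matrices $A_i(W)$ are symmetric and linear in $W$. We write $D^k$ for the tensor of all spatial derivatives of order $k$, and $\lambda_-(\nabla u)$ for the least eigenvalue of the symmetric part of $\nabla u$.

We use the following known result as a black box. For every $\gamma>1$ there are an exponent $r$ and a smooth, spherically symmetric profile $\bar Z=(\bar S,\bar U)$ on $\R^3$ such that
\begin{gather}
(r-1)\bar Z+y\cdot\nabla\bar Z+A(\bar Z)\cdot\nabla\bar Z=0,\label{p1}\\
\bar S\ge c\la y\ra^{1-r},\qquad |D^k\bar Z|\le C_k\la y\ra^{1-r-k},\qquad 1+\lambda_-(\nabla\bar U)-\alpha|\nabla\bar S|\ge c>0.\label{p2}
\end{gather}
Here $1<r<r^*(\gamma)$, with $r^*=1+2\big(1+\sqrt{2/(\gamma-1)}\big)^{-2}$ for $\gamma<5/3$ and $r^*=(3\gamma-1)/(2+\sqrt3(\gamma-1))$ otherwise. The profiles are constructed in \cite{MRRS1,BCG,SWWZ}. The last inequality in \eqref{p2} combines the radial and angular repulsivity properties; for the latter see \cite{CGSS}. With $\beta:=(r-1)/\alpha$, the range of $r$ gives $r<2$ and $\gamma\beta<3$.

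We fix such a profile and assume throughout that
\begin{equation}\label{dis}
\eps=0\qquad\text{or}\qquad \delta:=\beta+r-2>0 .
\end{equation}
Profiles with $\delta>0$ exist for $\gamma=7/5$ \cite{BCG}, for $\gamma=5/3$ \cite{SWWZ}, and for the exponents $\gamma<1+2/\sqrt3$ covered by \cite{MRRS1,MRRS2}.

Given $T$, define
\[
\ell(t):=\big(r(T-t)\big)^{1/r},\qquad W^s(t,x):=\ell^{1-r}\bar Z(x/\ell).
\]
Then $\ell'=-\ell^{1-r}$, and $W^s$ solves the Euler equations. We say that a solution of \eqref{m1} \emph{implodes at time $T$} if it is smooth on $[0,T)$, if $W-W_\infty$ stays bounded in $H^4(\{|x|>c\})$ for every $c>0$, and if for some $\eta>0$ and all $t$ near $T$,
\begin{equation}\label{imp}
|D^k(W-W^s)(t,x)|\le C(\ell+|x|)^{1-r-k+\eta}\qquad\text{for } |x|\le1,\ k\le2 .
\end{equation}
In that case $\rho(t,0)\sim(T-t)^{-\beta/r}$ and $\|u(t)\|_{L^\infty}\sim(T-t)^{-(r-1)/r}$.

Let $M(v):=(2\pi)^{-3/2}e^{-|v|^2/2}$ and fix $n_\infty\ge0$. Let $\mathcal P$ be the set of all $F\ge0$ such that $e^{k\la v\ra}(F-n_\infty M)\in H^k(\R^6)$ for every $k$. Data with $W_0-W_\infty\in H^\infty$, $\inf\rho_0>0$ and $F_0\in\mathcal P$ generate a unique maximal smooth solution; see Appendix \ref{aB}.

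Our first result says that implosion occurs next to every smooth state.

\begin{theorem}\label{t1}
Let $(\rho^b-1,u^b)\in H^\infty$ with $\inf\rho^b>0$, let $F_0\in\mathcal P$ and $\kappa>0$. There is $T_*>0$, independent of $\eps$, with the following property. For every $T\le T_*$ there are smooth data $(\rho_0,u_0)$ with $\inf\rho_0>0$, equal to $(\rho^b,u^b)$ for $|x|\ge\kappa$, such that
\begin{equation}\label{small}
\|\rho_0-\rho^b\|_{L^\gamma}+\big\|\sqrt{\rho_0}\,u_0-\sqrt{\rho^b}\,u^b\big\|_{L^2}+\|u_0-u^b\|_{\dot B^{1/2}_{2,1}}\le\kappa,
\end{equation}
and the solution of \eqref{m1} with data $(\rho_0,u_0,F_0)$ implodes at time $T$.
\end{theorem}

\begin{remark}
Take $(\rho^b,u^b,F_0)=(1,0,M)$. Then the particles are at equilibrium, the velocity is small in the critical space of \cite{LS}, and the relative energy is small. Hence the critical smallness of the density in \cite[Theorem 2.1]{LS} cannot be replaced by smallness of the energy. The proof also shows that the implosion persists under small perturbations of the data, once finitely many parameters are adjusted. We do not claim that the set of imploding data is open.
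\end{remark}

Next, we describe the particle phase. The particles are not swept into the singular point, but they do not stay smooth either.

\begin{theorem}\label{t2}
For the solutions of Theorem \ref{t1}, $\la v\ra^6F$ is bounded on $[0,T)\times\R^6$, the limit $n_T:=\lim_{t\to T}n(t,0)$ exists, and
\begin{equation}\label{log}
\partial_tn(t,0)=-\dive j(t,0)=n_T\log\rho(t,0)+O(1)\qquad\text{as }t\to T .
\end{equation}
If $n(0,0)>0$ and $T$ is small, then $n_T>0$. In this case $\|\la v\ra^6\nabla_xF(t)\|_{L^\infty}\to\infty$.
\end{theorem}

Finally, we turn to a fluid which is initially at equilibrium.

\begin{theorem}\label{t3}
For every $k\in\mathbb N$ and $\kappa>0$ there is $G\in C_c^\infty(\R^6)$, $G\ge0$, with
\[
\|G\|_{C^k(\R^6)}+\|G\|_{H^k(\R^6)}+\Big\|\int G\,dv\Big\|_{C^k(\R^3)}\le\kappa,
\]
such that the solution of \eqref{m1} with the data
\[
\rho_0\equiv1,\qquad u_0\equiv0,\qquad F_0=n_\infty M+G
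\]
implodes in finite time.
\end{theorem}

\begin{remark}
For $G=0$ the solution is stationary, so the singularity is caused entirely by the coupling. The spray $G$ is dilute but fast, and its kinetic energy is large. There is no conflict with \cite{DL,LS}, where $M^{-1/2}(F_0-M)$ is assumed small. Theorem \ref{t3} shows that the velocity weight in that assumption cannot be dropped, however many derivatives are controlled.
\end{remark}

We now outline the proofs. For the fluid we follow the scheme of \cite{MRRS2,BCG,CGSS}: repulsivity damps high derivatives, and finitely many unstable modes are removed by a topological argument. As in \cite{CGSS,CCSV}, the high derivatives carry weights adapted to the distance from the singular point. We use one scale-invariant energy on the whole space. This gives a criterion (Proposition \ref{P1}) in which the particles enter only through an $L^2$-in-time bound on the drag.

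That bound is the first difficulty. The drag must be estimated with as many derivatives as the fluid. Free transport carries the small scales of the core outward at arbitrarily large speed, which conflicts with the spatial weights. We compensate by a phase-space weight that is large only on particles able to reach the core before time $T$. The Fokker--Planck dissipation then closes the estimate at the cost $\int\|u\|_{L^\infty}^2dt$, which is finite because $r<2$.

Theorem \ref{t3} needs two more ideas. A dilute spray of speed $V\gg1$ exerts a force of order one and is hardly deflected. By the inversion formula for the X-ray transform of vector fields \cite{Sha}, this force can approximate any divergence-free field. Particles were used to control a fluid by Moyano \cite{Moy}, who acts on the kinetic equation by a source term; here only the initial datum is free. A divergence-free force does not compress the gas directly. We therefore produce compression through Reynolds stresses, by a saturation argument in the spirit of \cite{AS,Ner,GHM}. The spray steers the gas close to an imploding state and then leaves. Its remaining influence is bounded up to the singular time, uniformly in $V$.

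\section{Finite-time implosion}\label{s3}

\subsection{An implosion criterion}

Fix a background $W^b=(\sigma^b,u^b)$ as in Theorem \ref{t1} and a radius $d\in(0,1]$. We start at a time $t_0$ for which $\ell_0:=\ell(t_0)$ is small. Constants may depend on the profile, $W^b$, $d$, $\mu$ and $\lambda$, but not on $\ell_0$, $t$ or $\eps$. Let $\chi$ be a radial cut-off with values in $[0,1]$, equal to $1$ on $B_1$ and supported in $B_2$. Put
\[
W^\app:=\chi(x/d)W^s+(1-\chi(x/d))W^b,\qquad \Phi:=W-W^\app .
\]
We also use the self-similar variables
\[
y:=x/\ell,\qquad s:=-\log\ell,\qquad \widetilde\Phi(s,y):=\ell^{r-1}\Phi(t,\ell y),\qquad ds=\ell^{-r}dt .
\]

We first choose the weight. Let $K_1,R_0$ be large with $R_0^r>K_1$. Take a smooth function $\vartheta:[0,\infty)\to[0,1]$ which vanishes on $[0,R_0]$ and satisfies $\vartheta(z)\le1-K_1z^{-r}$ for $z\ge R_0$, with equality for large $z$. Then, with $\vartheta=\vartheta(|y|)$,
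\begin{equation}\label{Q}
Q(y):=1-\vartheta-(|\bar U|+\alpha\bar S)\frac{\vartheta}{|y|}+\lambda_-(\nabla\bar U)-\alpha|\nabla\bar S|\ge c\la y\ra^{-r}.
\end{equation}
Indeed, for $|y|\le R_0$ this is the repulsivity in \eqref{p2}. For $|y|\ge R_0$, we have $1-\vartheta\ge K_1|y|^{-r}$, and the other terms are $O(|y|^{-r})$ independently of $K_1$. Define
\[
\phi(z):=\exp\int_0^z\frac{\vartheta(z')}{z'}\,dz',\qquad w(t,x):=\big(\ell\,\phi(|x|/\ell)\big)^{\chi(x)} .
\]
Then $w\sim\min\{1,\ell+|x|\}$, $|\nabla w|\lesssim1$, $\partial_tw\le0$, and $w=1$ for $|x|\ge2$. For $|x|\le1$,
\begin{equation}\label{w}
\partial_t\log w=-\ell^{-r}(1-\vartheta)=O(w^{-r}),\qquad |\nabla\log w|=\vartheta/|x| .
\end{equation}
Moreover $\sigma^\app\sim w^{1-r}$ and $|D^kW^\app|\lesssim w^{1-r-k}$. We work with the norms
\[
\|g\|_{k,b}^2:=\sum_{l\le k}\int w^{2(l+b)-3}|D^lg|^2\,dx
\]
and their uniformly local versions $[g]_{k,b}$; see Appendix \ref{aA}. Both correspond to the size $|g|\lesssim w^{-b}$.

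Fix $0<\eta\le(r-1)/4$, with $3\eta\le\delta$ if $\delta>0$. Set $b_0:=r-1-\eta$ and $p:=b_0-3/2$. The energy is
\[
E:=\|w^{m+p}D^m\Phi\|_{L^2}^2+C_2\|w^ph\,\Phi\|_{L^2}^2\sim\|\Phi\|_{m,b_0}^2,\qquad h:=\exp\big(K_2\la y\ra^{-r}\big),
\]
where $m\ge6$, $K_2$ and $C_2$ are chosen below. By Lemma \ref{A1},
\begin{equation}\label{pt}
|D^k\Phi|\lesssim\sqrt E\,w^{1-r-k+\eta}\qquad(k\le m-2).
\end{equation}
Hence there is $e_0\in(0,1]$ such that $E\le3e_0$ implies
\begin{equation}\label{ub}
\sigma\sim w^{1-r},\qquad \nu\sim w^\beta,\qquad [\nu]_{m,-\beta}+[u]_{m,r-1}+\|u\|_{m,r-1/2}\lesssim1 .
\end{equation}

\begin{proposition}\label{P1}
There are $\theta\in(3\eta/2,2\eta)$ and $\psi_1,\dots,\psi_N\in C_c^\infty(\R^3;\R^4)$ such that the following holds for all small $\ell_0$. For $a$ in the closed unit ball $\mathbb B$ of $\R^N$, let
\begin{equation}\label{Za}
Z_a:=W^\app(t_0)+\ell_0^{1-r+\theta}\sum_ia_i\psi_i(x/\ell_0).
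\end{equation}
Let $(W_a,F_a)$ be maximal solutions of \eqref{m1} whose states at time $t_0$ depend continuously on $a\in\mathbb B$. Assume that for every $a$:
\begin{itemize}
\item[(i)] $\|W_a(t_0)-Z_a\|_{m,b_0}\le\ell_0^\eta$;
\item[(ii)] if $t<T$ and $E\le3e_0$ on $[t_0,t]$, then $\int_{t_0}^t\|H\|_{m,r-1/2}^2\,dt'\le1$.
\end{itemize}
Then for some $a$ the solution exists on $[t_0,T)$ and satisfies $E\le e_0$. In particular, it implodes at time $T$.
\end{proposition}

The proof combines Lemmas \ref{L1} and \ref{L2}.

\subsection{Weighted energy estimates}

\begin{lemma}\label{L1}
For every large $m$ there are $K_2$, $C_2$ and $R$ such that, whenever $E\le3e_0$,
\begin{equation}\label{dE}
\frac{dE}{dt}\lesssim\ell^{\eta-r}+\ell^{-r-2\eta}\|\widetilde\Phi\|_{L^2(B_R)}^2+\ell^{-1/2-\eta}\|H\|_{m,r-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
With $u':=u-u^\app$ we have
\[
\partial_t\Phi+A(W^\app)\cdot\nabla\Phi+A(\Phi)\cdot\nabla W^\app=-A(\Phi)\cdot\nabla\Phi+(0,\eps\nu Lu')+\mathcal R,
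\]
where $\mathcal R:=-\partial_tW^\app-A(W^\app)\cdot\nabla W^\app+(0,\eps\nu Lu^\app+\nu H)$. We compute $\frac12\frac d{dt}\|\varpi D^k\Phi\|_{L^2}^2$ for $(k,\varpi)=(m,w^{m+p})$ and for $(k,\varpi)=(0,w^ph)$.

\smallskip\noindent\emph{Linear terms.}
We apply Lemma \ref{A2} and add the term containing $\partial_t\log\varpi$. On $\{|x|\ge d\}$ we have $w\sim1$ and all coefficients are bounded, so this region contributes $O(E)$. On $\{|x|\le d\}$ we have $W^\app=W^s$.

Let $k=m$. By \eqref{w}, the coefficient of $w^{2(m+p)}|D^m\Phi|^2$ on $\{|x|\le d\}$ is at most
\[
-m\ell^{-r}Q(y)+C_1w^{-r}\le-(c_1m-C_1)w^{-r},
\]
where $c_1,C_1>0$ depend only on the profile. The remaining integral in Lemma \ref{A2} is at most $C_m\|\Phi\|_{m,b_0-r/2}\|\Phi\|_{m-1,b_0-r/2}$. We take $m$ so large that $c_1m-C_1\ge1$ and interpolate by Lemma \ref{A1}(c). The linear contribution for $k=m$ is then at most
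\[
C_2\|w^{p-r/2}\Phi\|_{L^2}^2+CE,
\]
and this defines $C_2$.

Let $k=0$. Since $\partial_t\log h=-rK_2\ell^{-r}|y|^2\la y\ra^{-r-2}$, the coefficient of $w^{2p}h^2|\Phi|^2$ on $\{|x|\le d\}$ is at most
\[
\ell^{-r}\la y\ra^{-r}\big(C-rK_2|y|^2\la y\ra^{-2}+CK_2\la y\ra^{-r}\big).
\]
If $K_2$ and then $R$ are large, this is at most $-w^{-r}$ for $|y|\ge R$. The linear contribution for $k=0$ is therefore at most
\[
-\|w^{p-r/2}\Phi\|_{L^2}^2+C\int_{|x|\le R\ell}w^{2p-r}|\Phi|^2dx+CE .
\]
The integral is comparable to $\ell^{-r-2\eta}\|\widetilde\Phi\|^2_{L^2(B_R)}$. In $dE/dt$ the two terms $\|w^{p-r/2}\Phi\|_{L^2}^2$ cancel.

\smallskip\noindent\emph{Quadratic term.}
In $A(\Phi)\cdot\nabla D^k\Phi$ we integrate by parts and use $|\nabla\Phi|+|\Phi|/w\lesssim\ell^{\eta-r}\sqrt E$. The commutator is estimated by Lemma \ref{A1}(b). The total is $O(\ell^{\eta-r}E^{3/2})$.

\smallskip\noindent\emph{Viscous term.}
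We have $|\nabla\log(\varpi\sqrt\nu)|\lesssim1/w$. Integrating by parts and applying the coercivity of $-L$ to $\varpi\sqrt\nu D^ku'$, we get
\[
\int\varpi^2\nu\,D^ku'\cdot LD^ku'\le-c\|\varpi\sqrt\nu D^{k+1}u'\|_{L^2}^2+C\|\Phi\|_{m,b_0+\beta/2-1}^2 .
\]
On a unit ball, $\|[D^m,\nu]Lu'\|_{L^2}\lesssim\|\nu\|_{H^m}\|u'\|_{H^{m+1}}$. We rescale this to the balls of Appendix \ref{aA}, use \eqref{ub}, and sum. The commutator then contributes at most
\[
C\big(\|\varpi\sqrt\nu D^{m+1}u'\|_{L^2}+\|\Phi\|_{m,b_0+\beta/2-1}\big)\|\Phi\|_{m,b_0+\beta/2-1}.
\]
Since $\beta-2=\delta-r$, Young's inequality bounds the whole viscous term by $C\ell^{\eta-r}E$.

\smallskip\noindent\emph{Source terms.}
The field $\partial_tW^\app+A(W^\app)\cdot\nabla W^\app$ vanishes for $|x|\le d$ and is bounded in $H^m$. Next, $\|Lu^\app\|_{m,r+1+\eta}\lesssim1$, so \eqref{ub} gives $\|\nu Lu^\app\|_{m,b_0+r+2\eta-\delta}\lesssim1$. As $\delta\ge3\eta$ when $\eps>0$, Lemma \ref{A1}(a) yields
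\[
\|\mathcal R\|_{m,b_0}\lesssim\ell^{\eta-r}+\ell^{-1/2-\eta}\|H\|_{m,r-1/2}.
\]
Collecting these bounds and using $E\le3$, we obtain \eqref{dE}.
\end{proof}

\subsection{Linear analysis near the singular point}

We enlarge $R$ so that $|\bar U|+\alpha\bar S\le R$ on $\partial B_R$, and we assume $R\ell_0\le d$. On $B_R$,
\begin{equation}\label{loc}
\partial_s\widetilde\Phi=\mathcal L\widetilde\Phi+\mathcal N,\qquad
\mathcal L\widetilde\Phi:=-(r-1)\widetilde\Phi-y\cdot\nabla\widetilde\Phi-A(\bar Z)\cdot\nabla\widetilde\Phi-A(\widetilde\Phi)\cdot\nabla\bar Z,
\end{equation}
where $\mathcal N:=-A(\widetilde\Phi)\cdot\nabla\widetilde\Phi+\big(0,\ell^{2r-1}[\nu(\eps Lu+H)](t,\ell y)\big)$. Let $X:=H^{m-2}(B_R)$.

\begin{lemma}\label{L2}
If $m$ is large, the equation $\partial_s\widetilde\Phi=\mathcal L\widetilde\Phi$ defines a strongly continuous semigroup $\mathcal S(s)$ on $X$. There are $\theta\in(3\eta/2,2\eta)$ and a projection $\Pi$ of finite rank, commuting with $\mathcal S$, such that $\mathcal S$ extends to a group on $\Pi X$ and
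\begin{equation}\label{dich}
\|\mathcal S(s)(1-\Pi)\|\lesssim e^{-\theta s},\qquad\|\mathcal S(-s)\Pi\|\lesssim e^{\theta s}\qquad(s\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Put $k=m-2$. On $\R^3$ the equation is well posed in $H^k$, because in the variables $(t,x)$ it is symmetric hyperbolic with smooth bounded coefficients. The $L^2$ norm of a solution $g$ grows at most exponentially. Lemma \ref{A2} with $\varpi=1$, the identity $[D^k,y\cdot\nabla]=kD^k$ and \eqref{p2} give
\[
\frac12\frac d{ds}\|D^kg\|_{L^2}^2\le-(ck-C)\|D^kg\|_{L^2}^2+C_k\|g\|_{H^{k-1}}\|D^kg\|_{L^2}\le-\|D^kg\|_{L^2}^2+C_k'\|g\|_{L^2}^2,
\]
if $k$ is large in terms of the profile.

The matrix $R+A(\bar Z)\cdot y/|y|$ is nonnegative on $\partial B_R$. So the $L^2(B_R)$ energy estimate holds without boundary conditions, and solutions on $B_R$ are unique. We define $\mathcal S(s)$ by extending the datum to $\R^3$, solving, and restricting. With an extension operator bounded on both $L^2$ and $H^k$, we find
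\[
\|\mathcal S(s)g\|_X\le Ce^{-s}\|g\|_X+C_s\|g\|_{L^2(B_R)} .
\]
The embedding $X\subset L^2(B_R)$ is compact. By Hennion's theorem \cite{Hen}, such an inequality implies that the essential spectral radius of $\mathcal S(1)$ is at most $e^{-1}$. Hence we can choose $\theta\in(3\eta/2,2\eta)$ so that the spectrum of $\mathcal S(1)$ avoids the circle $|z|=e^{-\theta}$. The Riesz projection $\Pi$ for the part outside this circle is real and has finite rank. The spectral radius formula gives \eqref{dich}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P1}}]
By density we can choose $\psi_i\in C_c^\infty(\R^3)$ such that the $\Pi\psi_i$ form a basis of $\Pi X$. Let $s_0:=-\log\ell_0$. While $E\le3e_0$, we have $\|\widetilde\Phi\|_{H^m(B_R)}\lesssim\ell^\eta$, and \eqref{ub} gives
\[
\|\mathcal N\|_X\lesssim\ell^{2\eta}+\eps\ell^\delta+\ell^{r-1/2}\|H\|_{m,r-1/2}.
\]
Define
\[
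\zeta(s,a):=\chi\Big(e_0^{-1}\sup_{s_0\le s'\le s}E\Big),
\]
and set $\zeta\mathcal N=0$ once the supremum has reached $2e_0$. By Proposition \ref{PB}, a solution continues as long as $E<3e_0$ and $t<T$, and it depends continuously on $a$. Thus $\zeta\mathcal N$ is continuous from $[s_0,\infty)\times\mathbb B$ to $X$. By (ii), the Cauchy--Schwarz inequality in $t$ and $4\eta\le r-1$,
\begin{equation}\label{N}
\int_s^{s+1}\|\zeta\mathcal N\|_X\,ds'\lesssim e^{-2\eta s}+e^{-(r-1)s/2}\lesssim e^{-2\eta s}.
\end{equation}
Since $\theta<2\eta$, the map
\[
\mathcal G(a):=\Pi\widetilde\Phi(s_0)+\int_{s_0}^\infty\mathcal S(s_0-s)\Pi\,\zeta\mathcal N\,ds
\]
is continuous. By (i), \eqref{dich} and \eqref{N}, it equals $\ell_0^\theta\sum_ia_i\Pi\psi_i+O(\ell_0^{2\eta})$. For small $\ell_0$, Brouwer's theorem gives $a\in\mathbb B$ with $\mathcal G(a)=0$.

Fix this $a$. Initially $E\lesssim\ell_0^{2(\theta-\eta)}+\ell_0^{2\eta}\lesssim\ell_0^\eta$. As long as $E\le e_0$ we have $\zeta=1$, and Duhamel's formula for \eqref{loc} gives
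\[
\widetilde\Phi(s)=\mathcal S(s-s_0)(1-\Pi)\widetilde\Phi(s_0)+\int_{s_0}^s\mathcal S(s-s')(1-\Pi)\zeta\mathcal N\,ds'-\int_s^\infty\mathcal S(s-s')\Pi\,\zeta\mathcal N\,ds'.
\]
Hence $\|\widetilde\Phi(s)\|_X\lesssim\ell^\theta$. We insert this into \eqref{dE} and integrate, using (ii) and $\int_{t_0}^T\ell^{c-r}dt=\ell_0^c/c$ for $c>0$. The result is
\[
E\lesssim\ell_0^\eta+\ell_0^{2(\theta-\eta)}+\ell_0^{(r-1-2\eta)/2}\lesssim\ell_0^\eta .
\]
For small $\ell_0$ this is less than $e_0/2$, so $E\le e_0$ on all of $[t_0,T)$. Finally, \eqref{imp} follows from \eqref{pt}.
\end{proof}

\subsection{Estimates of the drag force}

We now verify hypothesis (ii). The next lemma is stated so as to cover also the fast particles of Section \ref{s5}.

Let $t'\le t_1<T$ with $t_1\ge t_0$. Let $F$ solve the kinetic equation from time $t'$, and let $F^*$ solve it with $u=0$ and the same datum. Write $f:=F-F^*$, and denote the moments of $F^*$ and $f$ by $(n^*,j^*)$ and $(n_f,j_f)$. Let $\mathcal T:=\partial_t+v\cdot\nabla_x-v\cdot\nabla_v$.

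Take a smooth convex function $\mathfrak h$ with $\mathfrak h=0$ on $(-\infty,0]$ and $\mathfrak h'=1$ on $[1,\infty)$. With $C_*:=m\sup(\ell|\nabla w|/w)$, set
\[
\Lambda(t):=\int_{\max\{t,t_1\}}^T\Big(1+\frac{C_*}{\ell}\Big)d\tau,\qquad
\Psi:=\mathfrak h\Big(\Lambda(t)\la v\ra-\big\la x+(1-e^{t-t_1})_+v\big\ra+4\Big).
\]
Since $\Lambda\lesssim\ell(t_1)^{r-1}$, we may assume $\Lambda\le1/2$. Then $|\nabla_{x,v}\Psi|\lesssim1$. For $t<t_1$, the vector $x+(1-e^{t-t_1})v$ is annihilated by $\mathcal T$. For $t>t_1$ and $|x|\le2$, the argument of $\mathfrak h$ exceeds $1$. It follows that
\begin{equation}\label{Psi}
\mathcal T\Psi\le0\quad\text{everywhere},\qquad\mathcal T\Psi\le-C_*|v|/\ell\quad\text{for }t>t_1,\ |x|\le2 .
\end{equation}

\begin{lemma}\label{L3}
Let $\Xi(x,v)>0$ and $\mathfrak m(x,v)\ge0$ satisfy
\begin{equation}\label{Xi}
|\nabla_{x,v}\Xi|\le K\Xi,\qquad\mathcal T\Xi+\mathfrak m\le K\Xi,\qquad\int\big(\Xi^{-1}+|v|^2\mathfrak m^{-1}\big)dv\le K .
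\end{equation}
Assume that, up to a time $t''<T$, we have $\|u\|_{H^m}\le K$ for $t\le t_1$ and \eqref{ub} for $t\ge t_1$. Let
\[
\Gamma:=\sup_{t,x}\sum_{l\le m}\int e^{2\Psi}\Xi\,|D^lF^*|^2dv .
\]
Then
\begin{equation}\label{kin}
\sup_{[t',t'']}\|n_f\|_{m,1/2}^2+\int_{t'}^{t''}\|j_f\|_{m,1/2}^2\,dt\le C\,\Gamma\big(t_1-t'+\ell(t_1)^{2-r}\big).
\end{equation}
Here $C$ depends on $K$ and on an upper bound for $t_1-t'$. For $t<t_1$ the norms in \eqref{kin} may be replaced by $H^m$, and if $t''\le t_1$ then $m$ may be replaced by any larger integer.
\end{lemma}

\begin{proof}
Suppose that $\partial_tg+v\cdot\nabla_xg+\dive_v((u-v)g)-\Delta_vg=\dive_vq$ and $|\nabla_v\Omega|\lesssim\Omega$. Then
\begin{equation}\label{id}
\begin{aligned}
\frac d{dt}\iint\Omega g^2&=\iint(\mathcal T\Omega+u\cdot\nabla_v\Omega+3\Omega)g^2-2\iint\nabla_v(\Omega g)\cdot(\nabla_vg+q)\\
&\le\iint(\mathcal T\Omega)g^2+C\iint\Omega\big((1+|u|)g^2+|q|^2\big).
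\end{aligned}
\end{equation}
We apply this for $0\le l\le m$ with
\[
g=D^lf,\qquad q=-[D^l,u]f-D^l(uF^*),\qquad\Omega=\Omega_l:=e^{2\Psi}\Xi\,w^{2(l-1)_+},
\]
where $w$ is replaced by $1$ for $t<t_1$. We have $\partial_tw\le0$, and $\nabla w=0$ for $|x|\ge2$. So \eqref{Psi} absorbs the transport of the power of $w$, and $\mathcal T\Omega_l\le K\Omega_l-\mathfrak m\Omega_l/\Xi$. Put
\[
\mathcal K:=\sum_{l\le m}\iint\Omega_l|D^lf|^2,\qquad\mathcal M:=\sum_{l\le m}\iint\frac{\mathfrak m}{\Xi}\Omega_l|D^lf|^2 .
\]
For $t>t_1$, Lemma \ref{A1}(d) shows that $\mathcal K$ is equivalent to $\|f\|_{m,1/2}^2$ with values in $L^2(e^{2\Psi}\Xi\,dv)$. By Lemma \ref{A1}(a),(b) and \eqref{ub},
\[
\sum_l\iint\Omega_l|q|^2\lesssim[u]_{m,0}^2\,\mathcal K+\|u\|_{m,1/2}^2\,\Gamma\lesssim\ell^{2-2r}(\mathcal K+\Gamma).
\]
Hence $\mathcal K'+\mathcal M\lesssim\ell^{2-2r}(\mathcal K+\Gamma)$. For $t<t_1$ the same holds with $1$ in place of $\ell^{2-2r}$, because $H^m$ is an algebra.

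Now $\mathcal K(t')=0$, and at time $t_1$ the quantity $\mathcal K$ changes by at most a bounded factor, since $w\lesssim1$. As $r<2$, we have $\int_{t_1}^T\ell^{2-2r}dt\sim\ell(t_1)^{2-r}$. Gronwall's inequality therefore bounds $\sup\mathcal K+\int\mathcal M\,dt$ by the right-hand side of \eqref{kin}. Finally, the Cauchy--Schwarz inequality in $v$, \eqref{Xi} and Lemma \ref{A1}(d) give $\|n_f\|_{m,1/2}^2\lesssim\mathcal K$ and $\|j_f\|_{m,1/2}^2\lesssim\mathcal M$.
\end{proof}

Since $H=j^*-n^*u+j_f-n_fu$, Lemma \ref{A1} and \eqref{ub} give
\begin{equation}\label{H}
\|H\|_{m,r-1/2}\lesssim\|j^*\|_{H^m}+\|n^*\|_{W^{m,\infty}}+\|j_f\|_{m,1/2}+\|n_f\|_{m,1/2}.
\end{equation}

\begin{lemma}\label{L4}
Let $\|e^{\la v\ra}(F(t_0)-n_\infty M)\|_{H^{m+2}_xL^2_v}\le K$, and let $\ell_0$ be small in terms of $K$. If $E\le3e_0$ on $[t_0,t]$, then $\int_{t_0}^t\|H\|_{m,r-1/2}^2\le1/4$.
\end{lemma}

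\begin{proof}
By \eqref{id} with $u=0$, the same norm of $F^*-n_\infty M$ stays bounded on $[t_0,T)$. We use Lemma \ref{L3} with $t'=t_1=t_0$ and $\Xi=\mathfrak m=\la v\ra^6$. Since $e^{2\Psi}\Xi\lesssim e^{2\la v\ra}$, Sobolev embedding in $x$ gives $\Gamma\lesssim1$. By \eqref{kin} and \eqref{H}, the integral is $O(\ell_0^r+\ell_0^{2-r})$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t1}}]
Take $t_0=0$ and $d\le\kappa/2$, so that $\ell_0=(rT)^{1/r}$. Consider the data $(Z_a,F_0)$. Hypothesis (i) of Proposition \ref{P1} is trivial, and (ii) follows from Lemma \ref{L4}. So one of these solutions implodes at time $T$, provided that $T$ is small in terms of $d$.

The data agree with the background outside $B_{2d}$. Inside $B_{2d}$ they satisfy $\rho_0\lesssim|x|^{-\beta}$ and $|u_0|+|x||\nabla u_0|\lesssim|x|^{1-r}$, with constants independent of $d$ once $\ell_0$ is small. Thus $\rho_0^\gamma+\rho_0|u_0|^2\lesssim|x|^{-\gamma\beta}$ there, which is integrable since $\gamma\beta<3$. Moreover $u_0-u^b\to0$ in $W^{1,q}$ as $d\to0$, for $3/2<q<\min\{2,3/r\}$, and $W^{1,q}\subset\dot B^{1/2}_{2,1}$. Hence \eqref{small} holds for small $d$.
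\end{proof}

\section{Asymptotic behavior of the particle phase}\label{s4}

\begin{proof}[\textbf{Proof of Theorem \ref{t2}}]
By \eqref{pt}, $\|D^ku\|_{L^\infty}\lesssim\ell^{1-r-k}$ for $k\le2$. In particular $\int_0^T\|u\|_{L^\infty}dt\lesssim1$. Let $\mathcal D$ be the operator on the left of the kinetic equation. The maximum principle gives
\[
\|\la v\ra^6g(t)\|_{L^\infty}\lesssim\|\la v\ra^6g(0)\|_{L^\infty}+\int_0^t\|\la v\ra^6\mathcal Dg\|_{L^\infty}\,d\tau .
\]
Put $N_{k,l}:=\|\la v\ra^6\nabla_x^k\nabla_v^lF\|_{L^\infty}$. We have $[\partial_{v_i},\mathcal D]=\partial_{x_i}-\partial_{v_i}$ and $[\partial_{x_i},\mathcal D]=\partial_{x_i}u\cdot\nabla_v$. Apart from a multiple of the quantity itself, the source terms for $N_{0,1}$, $N_{0,2}$, $N_{1,0}$, $N_{1,1}$ and $N_{2,0}$ are bounded, respectively, by
\[
N_{1,0},\qquad N_{1,1},\qquad\ell^{-r}N_{0,1},\qquad N_{2,0}+\ell^{-r}N_{0,2},\qquad\ell^{-r}N_{1,1}+\ell^{-1-r}N_{0,1}.
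\]
Since $\ell$ is decreasing, the sum
\[
\mathcal Y:=N_{0,0}+N_{0,1}+N_{0,2}+\ell^\eta(N_{1,0}+N_{1,1})+\ell^{1+\eta}N_{2,0}
\]
satisfies $\mathcal Y(t)\lesssim1+\int_0^t(\ell^{\eta-r}+\ell^{-1})\mathcal Y\,d\tau$. Therefore $\mathcal Y\lesssim1$, uniformly in $T$.

It follows that $|\partial_tn|=|\dive j|\lesssim\ell^{-\eta}$. So $n_T$ exists and $|n(t,0)-n_T|\lesssim\ell^{r-\eta}$. In particular, $n_T>0$ if $n(0,0)>0$ and $T$ is small. The momentum balance of the particles gives
\[
\partial_t\dive j=n\dive u+u\cdot\nabla n-\dive j-\dive\dive\int v\otimes vF\,dv=n\dive u+O(\ell^{1-r-\eta}+\ell^{-1-\eta}).
\]
The error is $O(\ell^{\eta-r})$. Evaluating \eqref{p1} at $y=0$ shows that $\dive\bar U(0)=-\beta$, so $\dive u(t,0)=-\beta\ell^{-r}+O(\ell^{\eta-r})$. We integrate in time and obtain $\dive j(t,0)=\beta n_T\log\ell+O(1)$. Since $\log\rho(t,0)=-\beta\log\ell+O(1)$, this is \eqref{log}.
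\end{proof}

\section{Implosion from a fluid at rest}\label{s5}

\subsection{Approximate controllability}

In this subsection we replace $H$ by $H+J$ in \eqref{m1}, where $J$ is an external force. A \emph{control} on $(0,\tau)$ is a family of divergence-free forces $J_a\in C_c^\infty((0,\tau);H^\infty)$, depending continuously on $a\in\mathbb B$. A \emph{state} is a pair $Y=(W,F)$ with $W-W_\infty\in H^\infty$, $\inf\sigma>0$ and $F\in\mathcal P$. Differences of states are measured by
\[
|(W,F)|_k:=\big(\|W\|_{H^k}^2+\|e^{\la v\ra}F\|_{H^k(\R^6)}^2\big)^{1/2}.
\]

\begin{proposition}\label{P2}
Let $Z_a$, $a\in\mathbb B$, be a continuous family of fluid states with $Z_a-W_\infty$ supported in a fixed ball. For every $k$ and $\kappa>0$ there are a time $t_0$ and a control on $(0,t_0)$ such that the solutions starting from $(W_\infty,n_\infty M)$ exist on $[0,t_0]$ and satisfy
\[
\|W_a(t_0)-Z_a\|_{H^k}+\|e^{\la v\ra}(F_a(t_0)-n_\infty M)\|_{H^k_xL^2_v}\le\kappa\qquad\text{for all }a\in\mathbb B .
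\]
\end{proposition}

We need one stability estimate. The \emph{residual} of a curve $\bar Y(t)$ with a force $\bar J$ is the error it leaves in \eqref{m2} and in the kinetic equation.

\begin{lemma}\label{L5}
Let $k\ge4$. Let $\bar Y$ be a smooth curve of states with force $\bar J$ and residual $\mathfrak r$. Assume that $\bar\sigma-1/\alpha$, $1/\bar\sigma$ and $\bar F$ stay in bounded subsets of $H^\infty$, $L^\infty$ and $\mathcal P$. There are $c,C>0$, depending on $k$ and these bounds, such that for a solution $Y$ with force $J$ the error $\mathsf e:=|Y-\bar Y|_k$ obeys
\begin{equation}\label{stab}
\mathsf e'\le C\big(1+\|\bar u\|_{H^{k+2}}+\|\bar J\|_{H^k}\big)\mathsf e+C\|J-\bar J\|_{H^k}+|\mathfrak r|_k\qquad\text{as long as }\mathsf e\le c .
\end{equation}
\end{lemma}

\begin{proof}
This is the $H^k$ energy estimate for the difference. For small $c$, the coefficient $\nu$ is bounded above and below, and $\nu-1$ is bounded in $H^k$. The symmetric first-order terms contribute $C(1+\|\bar u\|_{H^{k+1}})\mathsf e^2$. The term $\eps\nu L(u-\bar u)$ contributes at most $C\mathsf e^2$, as in Lemma \ref{L1} with $w=1$. In addition,
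\[
\|(\nu-\bar\nu)(\eps L\bar u+\bar H+\bar J)\|_{H^k}+\|H-\bar H\|_{H^k}\lesssim\big(1+\|\bar u\|_{H^{k+2}}+\|\bar J\|_{H^k}\big)\mathsf e .
\]
Finally, $\mathcal D(F-\bar F)=-(u-\bar u)\cdot\nabla_v\bar F$ up to the residual. We differentiate this equation at most $k$ times in $(x,v)$ and use the first line of \eqref{id} with $\Omega=e^{2\la v\ra}$, for which $\mathcal T\Omega\le0$. The commutators contain at most $k$ derivatives of $F-\bar F$ and are affine in $u$. They contribute $C(1+\|u\|_{H^k})\mathsf e^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P2}}]
Call a continuous family of states $(Y_a)_{a\in\mathbb B}$ \emph{reachable} if, for each $k$, it can be approximated in $|\cdot|_k$, uniformly in $a$, by final states of controlled solutions starting from $(W_\infty,n_\infty M)$. A continuous family which is a uniform limit of reachable families in each $|\cdot|_k$ is reachable. By Lemma \ref{L5}, the evolution with $J=0$ preserves reachability on any time interval on which it exists for all $a$.

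We omit the index $a$ below; all bounds are uniform in $a$ by compactness. In Steps 1--3, the family $(\sigma,u,F)$ is reachable, and $q\in H^\infty$ is divergence free and continuous in $a$.

\smallskip\noindent\emph{Step 1: $(\sigma,u+q/\rho,F)$ is reachable.}
Let $\Theta_0$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. On $[0,\tau]$ use the force $\bar J=\tau^{-1}\Theta_0'(t/\tau)q$ and the curve $\bar Y=(\sigma,u+\Theta_0(t/\tau)q/\rho,F)$. The residual is $O(1)$ and $\int\|\bar J\|_{H^k}dt=O(1)$. So \eqref{stab} bounds the final error by a multiple of the initial error plus $O(\tau)$. Let $\tau\to0$.

\smallskip\noindent\emph{Step 2: with $\mathsf u:=q/\rho$, the family $(\sigma,u-\mathsf u\cdot\nabla\mathsf u,F)$ is reachable.}
By Step 1, $(\sigma,u+\tau^{-1/2}\mathsf u,F)$ is reachable. Let it evolve without force for a time $\tau$, and compare the solution $(\sigma^\tau,u^\tau,F^\tau)$ with
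\[
\bar Y=\big(\sigma,\ u+\tau^{-1/2}\mathsf u-\tau^{-1}t\,\mathsf u\cdot\nabla\mathsf u,\ F\big).
\]
The terms of order $\tau^{-1}$ cancel, so the residual is $O(\tau^{-1/2})$. Also $\int_0^\tau\|\bar u\|_{H^{k+2}}dt=O(\tau^{1/2})$. By \eqref{stab}, the solution exists on $[0,\tau]$ for small $\tau$, and the error is $O(\tau^{1/2})$ in every $|\cdot|_k$.

Consequently $\rho^\tau u^\tau=\tau^{-1/2}q+O(1)$. Since $\dive q=0$, the continuity equation gives the better bound $\rho^\tau(\tau)-\rho=O(\tau)$ in every $H^k$. We now apply Step 1 with the field $-\tau^{-1/2}q$. The resulting reachable family has velocity
\[
u-\mathsf u\cdot\nabla\mathsf u+\tau^{-1/2}q\Big(\frac1\rho-\frac1{\rho^\tau(\tau)}\Big)+O(\tau^{1/2})=u-\mathsf u\cdot\nabla\mathsf u+O(\tau^{1/2}).
\]
Let $\tau\to0$.

\smallskip\noindent\emph{Step 3: $(\sigma,u+u_1,F)$ is reachable for every continuous family $u_1\in H^\infty$.}
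Note that $\rho\,\mathsf u\cdot\nabla\mathsf u=\dive(q\otimes q/\rho)$. We claim that, for fixed $\rho$, the finite sums of fields $-\dive(q\otimes q/\rho)$ are dense in $H^k$.

These sums form a convex cone. If it is not dense, the Hahn--Banach theorem gives $0\ne\psi\in H^{-k}$ with $\la\nabla\psi,q\otimes q/\rho\ra\ge0$ for all $q$. Let $e,e',e''$ be orthonormal with $e''\times e'=e$, and let $g\in C_c^\infty$. Take for $q$ the real and imaginary parts of
\[
(iK)^{-1}\curl\big(\sqrt\rho\,g\,e'\exp(iKe''\cdot x)\big).
\]
The sum of the two tensors $q\otimes q/\rho$ tends to $g^2e\otimes e$ in $C_c^\infty$ as $K\to\infty$. Hence $\la e\cdot\nabla(\psi\cdot e),g^2\ra\ge0$. Taking translates of an even $g$, we see that $g^2*(\psi\cdot e)$ is nondecreasing in the direction $e$. It tends to zero at infinity, so it vanishes. Thus $\psi=0$, a contradiction.

For each $a$ we can therefore approximate $\rho u_1$ in $H^k$ by such a sum, and the same fields work for nearby parameters. We multiply the fields by the square roots of a finite partition of unity on $\mathbb B$. This gives finitely many continuous families $q$, and we apply Step 2 to each in turn.

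\smallskip\noindent\emph{Step 4: following a path.}
Let $Y^\circ(t)$, $0\le t\le\tau$, be a smooth path which solves the continuity equation and the kinetic equation. We claim that $Y^\circ(\tau)$ is reachable if $Y^\circ(0)$ is.

The residual of $Y^\circ$ without force has only a velocity component $\mathfrak f(t)$. Divide $[0,\tau]$ into intervals $[\tau_i,\tau_{i+1}]$ of length $\tau/I$. On each interval let the system evolve without force, and at its end add $(\tau/I)\mathfrak f(\tau_{i+1})$ to the velocity by Step 3. We compare with the curve obtained from $Y^\circ$ by subtracting $(t-\tau_i)\mathfrak f(t)$ from the velocity. This curve has the same jumps, and its residual is $O(1/I)$. By \eqref{stab}, the scheme is defined for large $I$ and its final error is $O(1/I)$. The claim follows.

\smallskip\noindent\emph{Step 5: conclusion.}
Let $(\rho_1,u_1)$ be the density and velocity of $Z_a$. For $0\le t\le1$ set
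\[
\rho^\circ:=1+t(\rho_1-1),\qquad\rho^\circ u^\circ:=\nabla(-\Delta)^{-1}(\rho_1-1)\in H^\infty,
\]
and let $F^\circ$ solve the kinetic equation with velocity $u^\circ$ and datum $n_\infty M$. By Steps 3 and 4, the state with density $\rho_1$, velocity $0$ and distribution $F^\circ(1)$ is reachable. Next we follow, for a long time, the path on which the density is $\rho_1$ and the velocity is $0$.

On this path $f=F-n_\infty M$ solves the kinetic equation with $u=0$. Its fundamental solution is Gaussian. So the Fourier transform in $x$ satisfies, after a time $t\ge1$,
\[
|\hat f(t,\xi,v)|\lesssim e^{-c_1(t)|\xi|^2}\int e^{-|v-e^{-t}v'|^2/2}|\hat f(0,\xi,v')|\,dv'\lesssim e^{-c_1(t)|\xi|^2-2|v|}\|e^{3\la\cdot\ra}\hat f(0,\xi,\cdot)\|_{L^2}.
\]
Here $2c_1(t)$ is the conditional variance of a position coordinate given the velocity, and it tends to infinity. Hence $\|e^{\la v\ra}f(t)\|_{H^k_xL^2_v}\to0$, uniformly on the compact family of data. A last application of Step 3 changes the velocity to $u_1$.
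\end{proof}

\subsection{The force exerted by fast particles}

We now replace the control by particles. Let $(\mathsf x_t,\mathsf v_t)$ be the Gaussian process defined by $d\mathsf x=\mathsf v\,dt$ and $d\mathsf v=-\mathsf v\,dt+\sqrt2\,dB_t$, started at the origin. Let $2c_0(t)$ be the variance of a component of $\mathsf x_t$. The solution of the kinetic equation with $u=0$ and datum $G$ is
\begin{equation}\label{free}
F^*(t,x,v)=\mathbb E\,F^\flat(t,x-\mathsf x_t,v-\mathsf v_t),\qquad F^\flat(t,x,v):=e^{3t}G\big(x-(e^t-1)v,e^tv\big).
\end{equation}

A \emph{schedule} is a smooth function $g(t,x,\omega)\ge0$, with $\omega\in\mathbb S^2$, which depends on $x$ only through $x_\perp:=x-(x\cdot\omega)\omega$. We require it to be compactly supported in $t\in(0,t_0)$ and in $x_\perp$. Define
\[
J[g](t):=e^{c_0(t)\Delta}\int_{\mathbb S^2}\omega\,g(t,\cdot,\omega)\,d\omega .
\]

\begin{lemma}\label{L6}
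Every divergence-free $J\in L^1(0,t_0;H^k)$ is a limit in that space of forces $J[g]$.
\end{lemma}

\begin{proof}
By density we may assume that $\hat J\in C_c^\infty((0,t_0)\times(\R^3\setminus\{0\}))$. Put
\[
g^\sharp(t,x,\omega):=\frac1{2\pi^2}\int_\R\omega\cdot\big(|\nabla|e^{-c_0(t)\Delta}J\big)(t,x+z\omega)\,dz .
\]
Integration along $\omega$ is the Fourier multiplier $2\pi\delta_0(\xi\cdot\omega)$, where $\delta_0$ is the Dirac mass. Moreover,
\[
\int_{\mathbb S^2}\omega\otimes\omega\,\delta_0(\xi\cdot\omega)\,d\omega=\frac\pi{|\xi|}\Big({\rm Id}-\frac{\xi\otimes\xi}{|\xi|^2}\Big).
\]
Hence $J[g^\sharp]=J$. The function $g^\sharp$ is a Schwartz function of $x_\perp$, and
\begin{equation}\label{sph}
\int_{\mathbb S^2}\la x_\perp\ra^{-3}d\omega\lesssim\la x\ra^{-2}\in L^2(\R^3).
\end{equation}
So a cut-off at large $|x_\perp|$ changes $J[g^\sharp]$ arbitrarily little in $L^1(0,t_0;H^k)$. We then add a large bump function of $(t,|x_\perp|)$ to make the result nonnegative. This bump is even in $\omega$ and does not change the force.
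\end{proof}

Fix $0\le\psi_0\in C_c^\infty((1,2))$ with $\int z^3\psi_0(z)\,dz=1$. For a schedule $g$ and $V\ge1$, define
\begin{equation}\label{G}
G(x,v):=V^{-4}\psi_0(|v|/V)\,e^{\tau}g(\tau,x,\omega),\qquad\omega:=\frac v{|v|},\qquad e^{-\tau}:=1+\frac{x\cdot\omega}{|v|},
\end{equation}
and $G:=0$ where no such $\tau\in(0,t_0)$ exists. Thus $\tau$ is the time at which the free trajectory $x+(1-e^{-t})v$ is closest to the origin.

We have $0\le G\in C_c^\infty(\R^6)$. On its support $|v|\sim V$, $|x|\lesssim V$ and $|x_\perp|\lesssim1$, so the support has measure $O(V^4)$. Since $|\nabla_v^l\omega|\lesssim V^{-l}$, all derivatives of $G$ are $O(V^{-4})$. Therefore, for every $k$,
\begin{equation}\label{Gsmall}
\|G\|_{C^k}\lesssim V^{-4},\qquad\|G\|_{H^k}\lesssim V^{-2},\qquad\Big\|\int G\,dv\Big\|_{C^k}\lesssim V^{-1}.
\end{equation}

\begin{lemma}\label{L7}
Let $T>t_0$, and choose $t_1\in(t_0,T)$ so close to $T$ that $2\Lambda(t_1)\le e^{-t_0}-e^{-t_1}$. Let $F$ solve the kinetic equation with datum \eqref{G} and with a velocity $u$ satisfying the hypotheses of Lemma \ref{L3} on $[0,t'']$. Let $H$ be its drag force. As $V\to\infty$, uniformly in such $u$ and $t''$,
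\[
\int_{t_0}^{t''}\|H\|_{m,r-1/2}^2\,dt\to0\qquad\text{if }t''>t_0 .
\]
If $t''\le t_0$ and $\|u\|_{H^{m+2}}\le K$ on $[0,t'']$, then $\|H-J[g]\|_{L^2(0,t'';H^{m+2})}\to0$, again uniformly.
\end{lemma}

\begin{proof}
\emph{The free flow.} A change of variables gives
\[
\int vF^\flat\,dv=\iint z^3\psi_0(z)\,\omega\,e^{\tau-t}g(\tau,x,\omega)\,dz\,d\omega,\qquad e^{-\tau}=e^{-t}+\frac{x\cdot\omega}{Vz}.
\]
As $V\to\infty$ we have $\tau\to t$ pointwise. By \eqref{sph}, each spatial derivative of this integral is $O(\la x\ra^{-2})$, uniformly in $V$. So it converges to $\int\omega g\,d\omega$ in $L^2(0,T;H^k)$ for every $k$. In the same way, $\int F^\flat dv=O(1/V)$ in $H^k$. By \eqref{free},
\begin{equation}\label{fr}
j^*\to J[g]\quad\text{in }L^2(0,T;H^k),\qquad\sup_t\|n^*\|_{H^k}\lesssim1/V .
\end{equation}

\emph{The deflection.} We apply Lemma \ref{L3} with $t'=0$ and weights adapted to the spreading of the beam:
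\begin{gather*}
\Theta:=1+\frac{|x\times v|^2}{V^2}+\frac{|x|^4+|v|^4}{V^4},\qquad z:=\frac{x\cdot v}V,\\
\Xi:=V^4\Big(\Theta^4+\Theta^3\big(\tfrac\pi2-\arctan z\big)\Big),\qquad\mathfrak m:=\frac{V^3\Theta^3|v|^2}{1+z^2}.
\end{gather*}
The arctangent is a multiplier of Morawetz type, as in the moment lemmas of \cite{LP}. We check \eqref{Xi} with a constant independent of $V$. Directly,
\[
|\nabla_{x,v}\Theta|\lesssim\Theta,\qquad|\mathcal T\Theta|\lesssim\Theta,\qquad|\nabla_{x,v}z|\lesssim\Theta^{1/4},\qquad\mathcal Tz=|v|^2/V-z .
\]
This gives the first two conditions. For the third, put $v=Vv'$. Then $\int\Xi^{-1}dv\lesssim1/V$, and
\[
\int\frac{|v|^2}{\mathfrak m}\,dv\lesssim\la x\ra^2\int\la v'\ra^2\Theta^{-3}dv'\lesssim1 .
\]
For $|x|\le1$ the last step uses $\Theta^{-3}\lesssim\la v'\ra^{-12}$. For $|x|\ge1$ it uses $\Theta^{-3}\lesssim\la x\times v'\ra^{-4}\la v'\ra^{-4}$, and the integration orthogonal to $x$ yields the factor $|x|^{-2}$.

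It remains to estimate $\Gamma$. On the support of $G$,
\[
|x+(1-e^{-t_1})v|\ge(e^{-\tau}-e^{-t_1})|v|\ge\Lambda(t_1)\la v\ra,
\]
so $\Psi\le4$ there. By \eqref{Psi}, $\Psi\le4$ on the support of $F^\flat(t)$ for all $t<T$. On that support we also have $\Theta\lesssim1$, $|v|\lesssim V$ and $|D^lF^\flat|\lesssim V^{-4}$. Since $\log(e^{2\Psi}\Xi)$ is uniformly Lipschitz in $(x,v)$, formula \eqref{free} and Jensen's inequality give
\[
\Gamma\lesssim\sup_{t\le T}\mathbb E\,e^{C(|\mathsf x_t|+|\mathsf v_t|)}\;V^4\,V^{-8}\,V^3\lesssim1/V .
\]
The same bound holds with $m+2$ in place of $m$.

Now write $H-J[g]=(j^*-J[g])-n^*u+j_f-n_fu$, and recall that $J[g]=0$ for $t\ge t_0$. Both assertions follow from \eqref{kin}, \eqref{H} and \eqref{fr}.
\end{proof}

\subsection{Proof of the implosion}

\begin{proof}[\textbf{Proof of Theorem \ref{t3}}]
We choose the parameters in the order $\ell_0$, the control, the schedules, $t_1$, and $V$.

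Take $W^b=W_\infty$ and $d=1$. Fix $\ell_0$ small enough for Proposition \ref{P1} and for Lemma \ref{L4} with $K=1$. The family $Z_a$ in \eqref{Za} depends on $\ell_0$ but not on $t_0$. Choose $\kappa_1\in(0,1]$ so that $\|W-Z_a\|_{H^{m+2}}\le\kappa_1$ implies hypothesis (i) of Proposition \ref{P1}.

Proposition \ref{P2}, with $k=m+2$ and tolerance $\kappa_1/3$, gives $t_0$, a control $J_a$ and controlled solutions $\bar Y_a$. Set $T:=t_0+\ell_0^r/r$. By Lemma \ref{L5}, there is $\kappa_2>0$ with the following property. A solution with the same initial state, whose force is $\kappa_2$-close to $J_a$ in $L^1(0,t;H^{m+2})$, is within $\min\{c/2,\kappa_1/3\}$ of $\bar Y_a$ in $|\cdot|_{m+2}$ on $[0,t]$.

By Lemma \ref{L6} and a partition of unity on $\mathbb B$, there are convex combinations $g_a$ of finitely many schedules, continuous in $a$, with
\[
\|J[g_a]-J_a\|_{L^1(0,t_0;H^{m+2})}\le\kappa_2/2 .
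\]
Fix $t_1$ as in Lemma \ref{L7}. Let $G_a$ be given by \eqref{G} with $g=g_a$, and let $(W_a,F_a)$ solve the unforced system \eqref{m1} with data $(W_\infty,n_\infty M+G_a)$.

For given $u$ the kinetic equation is linear. So $F_a=F^{(1)}+F^{(2)}$, where the two parts have data $n_\infty M$ and $G_a$, and accordingly $H=H^{(1)}+H^{(2)}$. The pair $(W_a,F^{(1)})$ solves the controlled system with force $J=H^{(2)}$.

As long as $t\le t_0$ and this pair is within $c$ of $\bar Y_a$, the norm $\|u\|_{H^{m+2}}$ is bounded independently of $V$. For large $V$, Lemma \ref{L7} then shows that $H^{(2)}$ is $\kappa_2$-close to $J_a$, and the distance improves to $c/2$. Hence the solution exists on $[0,t_0]$, and
\[
\|W_a(t_0)-Z_a\|_{H^{m+2}}\le\kappa_1,\qquad\|e^{\la v\ra}(F^{(1)}(t_0)-n_\infty M)\|_{H^{m+2}_xL^2_v}\le1 .
\]
This gives hypothesis (i).

Suppose now that $E\le3e_0$ on $[t_0,t]$. Lemma \ref{L4} gives $\int_{t_0}^t\|H^{(1)}\|_{m,r-1/2}^2\le1/4$. Since $t_1<T$ is fixed, $\|u\|_{H^m}$ is bounded up to time $\min\{t,t_1\}$, independently of $V$. So for large $V$, Lemma \ref{L7} gives the same bound for $H^{(2)}$, uniformly in $t<T$ and in $a$. This is hypothesis (ii).

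By Proposition \ref{P1}, one of the solutions $(W_a,F_a)$ implodes at time $T$. By \eqref{Gsmall}, $G=G_a$ is as small as required once $V$ is large.
\end{proof}

\appendix
\section{Weighted spaces and some analytic tools}\label{aA}

Fix $t$. Since $w$ is uniformly Lipschitz, there is $c_2>0$ and a cover of $\R^3$ by balls $B(x_i,c_2w_i)$, $w_i:=w(t,x_i)$, which have bounded overlap and on which $w\sim w_i$. Put $g_i(z):=g(x_i+w_iz)$. Then
\[
\|g\|_{k,b}^2\sim\sum_iw_i^{2b}\|g_i\|_{H^k(B_{c_2})}^2,\qquad\text{and we define}\qquad[g]_{k,b}:=\sup_iw_i^b\|g_i\|_{H^k(B_{c_2})} .
\]

\begin{lemma}\label{A1}
Let $k\ge3$. The following estimates hold uniformly in $t$.
\begin{itemize}
\item[(a)] $[g]_{k,b}\lesssim\|g\|_{k,b}$, and $|D^lg|\lesssim w^{-l-b}[g]_{k,b}$ for $l\le k-2$. Also $\|g\|_{k,b}\lesssim\ell^{-(b'-b)_+}\|g\|_{k,b'}$, and likewise for $[\,\cdot\,]$.
\item[(b)] $\|gg'\|_{k,b+b'}+\|w^{k+b+b'-1/2}[D^k,g]\nabla g'\|_{L^2}\lesssim[g]_{k,b}\|g'\|_{k,b'}$. If $\sigma\sim w^{1-r}$ and $[\sigma]_{k,r-1}\lesssim1$, then $[\nu]_{k,-\beta}\lesssim1$.
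\item[(c)] $\|g\|_{k-1,b}\le\kappa\|w^{k+b-3/2}D^kg\|_{L^2}+C_\kappa\|g\|_{0,b}$ for every $\kappa>0$.
\item[(d)] $\|g\|_{k,1/2}^2\sim\sum_{l\le k}\|w^{(l-1)_+}D^lg\|_{L^2}^2\lesssim\|g\|_{H^k}^2$.
\end{itemize}
The product estimate and {\rm(d)} remain true for functions with values in $L^2(\Omega(x,v)\,dv)$, provided that $|\nabla_x\Omega|\lesssim\Omega$.
\end{lemma}

\begin{proof}
For (a)--(c), apply the Sobolev, product, composition and interpolation inequalities on $B_{c_2}$ to each $g_i$, use $\ell\lesssim w\lesssim1$, and sum over $i$. Part (d) is Hardy's inequality, since $w^{-1}\lesssim1+|x|^{-1}$. In the vector-valued case, $\Omega(x,v)\sim\Omega(x_i,v)$ on each ball, and Hardy's inequality is applied to $\sqrt\Omega\,g$.
\end{proof}

The next inequality identifies the part of the commutator that grows with the number of derivatives.

\begin{lemma}\label{A2}
Let $Z=(S,U)$, $\varpi>0$ and $k\ge0$. With $C$ independent of $k$,
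\begin{align*}
-\int\varpi^2&D^k\Phi\cdot D^k\big(A(Z)\cdot\nabla\Phi+A(\Phi)\cdot\nabla Z\big)\\
&\le\int\varpi^2\Big(k\big(\alpha|\nabla S|-\lambda_-(\nabla U)\big)+(|U|+\alpha|S|)|\nabla\log\varpi|+C|\nabla Z|\Big)|D^k\Phi|^2\\
&\quad+C_k\int\varpi^2|D^k\Phi|\sum_{l<k}\big(|D^{k+1-l}Z|+|\nabla\log\varpi||D^{k-l}Z|\big)|D^l\Phi| .
\end{align*}
\end{lemma}

\begin{proof}
In $A(Z)\cdot\nabla D^k\Phi$ we integrate by parts and use $|A(Z)\cdot\xi|\le(|U|+\alpha|S|)|\xi|$. The only other terms that need attention are those in which exactly one derivative falls on $A(Z)$. By the symmetry of $D^k\Phi$, they equal $-k$ times a sum, over the derivatives $(\varsigma,\varphi)$ of $\Phi$ of order $k-1$, of
\[
\int\varpi^2\Big(\partial_iU_l\,(\partial_l\varsigma\,\partial_i\varsigma+\partial_l\varphi\cdot\partial_i\varphi)+\alpha\,\partial_iS\,(\dive\varphi\,\partial_i\varsigma+\nabla\varsigma\cdot\partial_i\varphi)\Big).
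\]
The first part of the integrand is at least $\lambda_-(\nabla U)(|\nabla\varsigma|^2+|\nabla\varphi|^2)$. For the second, note that
\[
\dive\varphi\,\partial_i\varsigma-\nabla\varsigma\cdot\partial_i\varphi=\dive(\varphi\,\partial_i\varsigma)-\partial_i(\varphi\cdot\nabla\varsigma).
\]
After an integration by parts, whose error belongs to the last line of the statement, the second part becomes $2\alpha\,\partial_iS\,\partial_i\varphi\cdot\nabla\varsigma$. Its modulus is at most $\alpha|\nabla S|(|\nabla\varsigma|^2+|\nabla\varphi|^2)$.
\end{proof}

\section{Local well-posedness}\label{aB}

We record the standard local theory in the form used above.

\begin{proposition}\label{PB}
For every state $(W_0,F_0)$, and every force $J$ that is smooth in time with values in $H^\infty$, there is a unique maximal smooth solution with values in the set of states. It depends continuously on the data, and its lifespan is lower semicontinuous. If the lifespan is finite, then $\|W-W_\infty\|_{H^4}+\|1/\sigma\|_{L^\infty}$ is unbounded. If a part of $F_0$ is compactly supported, then the corresponding part of $F$ and its derivatives decay faster than any exponential in $(x,v)$.
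\end{proposition}

\begin{proof}
For given $u$, the estimate \eqref{id} with $\Omega=e^{2\lambda'\la v\ra}$, $\lambda'\ge1$, controls $e^{\lambda'\la v\ra}(F-n_\infty M)$ in $H^k(\R^6)$ by the datum and $\int\|u\|_{H^k}dt$. So the drag force is of order zero in $u$. With frozen coefficients, \eqref{m2} is symmetric hyperbolic with a coercive viscous term. The usual iteration \cite[Chapter 2]{Maj} is therefore bounded in $|\cdot|_4$ and contracts in $|\cdot|_0$ on a short time interval.

For $k\ge5$, the energy estimate of order $k$ is linear in the highest norms once the order $k-1$ is controlled. This gives persistence of regularity and the continuation criterion. Continuous dependence follows as in Lemma \ref{L5}.

Finally, $F(t)$ is $e^{3t}$ times the average of $F_0$ over the stochastic characteristics. Since $u$ and its derivatives are bounded on compact time intervals, these characteristics differ from the free ones by a bounded term plus Gaussian noise, and their derivatives are bounded. This gives $F\ge0$ and the decay, which justifies the weighted integrations by parts in Lemma \ref{L3}.
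\end{proof}

\end{document}
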